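\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ms}{\mathcal{MS}}
\newcommand{\h}{\mathcal H^{n-1}}
\newcommand{\g}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\pdo}{\partial_D\Omega}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantitative local minimality of triple junctions]{A quantitative $L^1$ local minimality criterion for triple junctions of the Mumford--Shah functional in every dimension}
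\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a critical point of the Mumford--Shah functional whose discontinuity set is a network with triple junctions, in any dimension. We prove that strict stability and a non-vanishing jump imply local minimality among all $SBV$ functions that are close in $L^1$, with quadratic growth of the energy. Both conditions are also necessary for quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}

Among the variational problems in which a bulk energy competes with the area of an unknown discontinuity set, the model case is the functional of Mumford and Shah \cite{MS}. On a domain $\Om\subset\R^n$, its homogeneous version and the weak formulation of the latter are
\[
\ms(u,\g):=\int_{\Om\setminus\g}|\nabla u|^2+\h(\g\cap\Om),\qquad
\ms(v):=\int_\Om|\nabla v|^2+\h(J_v).
\]
Here $\g$ is closed, $u\in H^1(\Om\setminus\g)$, and $J_v$ is the jump set of $v\in SBV(\Om)$. For the existence theory see \cite{DCL,AFP}. Mumford and Shah conjectured that the discontinuity set of a planar minimizer consists of regular arcs, which can only end at a \emph{crack-tip} or meet in threes at a \emph{triple junction}. Proofs have recently been presented in the preprints \cite{Dea,OAI}.

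We are concerned with the opposite question: when is a critical pair a local minimizer? Cagnetti, Mora and Morini \cite{CMM} introduced the second variation of $\ms$, and showed that its positivity gives minimality under $C^2$-small deformations of the regular part of $\g$. For $n=2$ and $\g$ a smooth curve across which the jump of $u$ does not vanish, Bonacini and Morini \cite{BM} obtained isolated minimality in an $L^1$-neighbourhood of $u$, and asked for an extension to singular sets $\g$. Cristoferi \cite{Cri} treated one planar triple junction. He proved that strict stability implies minimality among the pairs $(v,\Phi(\g))$, where $\Phi$ is a diffeomorphism $W^{2,\infty}$-close to the identity, and left $L^1$-minimality open.

A different line of work rests on the calibration method of \cite{ABD}. It gives minimality in small domains for regular planar curves \cite{MM} and for a junction of three segments \cite{Mora}, and global minimality for regular $\g$ when a large fidelity term is added \cite{Mor}. For the local minimality of planar configurations without jumps see \cite{CGP,BFG}.

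Our aim is to settle the problem left open in \cite{Cri}, in a stronger form. The main result (Theorem~\ref{thm:main}) says that, if $(u,\g)$ is a strictly stable critical pair with non-vanishing jump, then
\begin{equation}\label{eq:intro}
\ms(v)-\ms(u,\g)\ge c\Bigl(\int_\Om\min\{|v-u|,1\}\Bigr)^2+c\int_{J_v}\dist(x,\g)^2\,d\h
\end{equation}
for every $v\in SBV(\Om)$ that satisfies the boundary conditions and is close to $u$ in $L^1$, or merely in measure. (If the boundary conditions leave a component of $\Om\setminus\g$ free, then $u$ is taken up to a constant there.) The dimension is arbitrary, and $\g$ may have any number of triple junctions. Conversely, \eqref{eq:intro} implies both assumptions, and the exponent $2$ in its first term is optimal. As far as we know, $L^1$-minimality for $n\ge3$ is new even when $\g$ is smooth, and \eqref{eq:intro} is new even in the setting of \cite{BM}.

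The proof does not follow \cite{BM,Cri}: we use neither the regularity theory of quasi-minimizers nor a family of diffeomorphisms joining $\g$ to the competitor. The plan is as follows. We first replace $v$, without raising the energy, by a partition of $\Om$ together with a uniformly small perturbation of $u$. We then write the energy difference exactly, as a non-negative \emph{excess} plus two remainders. Finally we divide by the excess and pass to the limit along a sequence of competitors. The remainders turn out to be compact, and the limit is bounded below by the second variation. The main difficulty is this compactness. The interfaces of the competitor are only rectifiable, and $D^2u$ may blow up at a junction like the inverse square root of the distance. Lemmas~\ref{lem:basic} and \ref{lem:cross} deal with it.

Several tools come from earlier work. The excess is the relative energy of Fischer, Hensel, Laux and Simon \cite{FHLS1,FHLS2}, which is based on the paired calibrations of \cite{LM}. In \cite{FHLS2} it yields $L^1$-minimality of flat planar partitions for the length, and calibrating fields at curved junctions are built in \cite{FHLS1}; see also \cite{HL} for calibrations in a quantitative inequality. The choice of a level set in Lemma~\ref{lem:red} is a De Giorgi type argument in the spirit of \cite{BL}. Merging a small phase with its largest neighbour is a device from the theory of immiscible fluids \cite{Leo}.

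We do not treat crack-tips. For $n\ge3$ we also exclude tetrahedral points and junctions that reach $\po$.

\section{Setting}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary and outer normal $\nu_\Om$.

\begin{definition}
A non-empty compact set $\g\subset\overline\Om$ is a \emph{network} if the following holds. The set $\Om\setminus\g$ has finitely many components $\Om_1,\dots,\Om_m$ (the \emph{phases}), and $\g$ is the union of the \emph{sheets} $\g_{ij}:=\overline\Om_i\cap\overline\Om_j$, $i\ne j$. Each non-empty sheet is a compact $C^3$ hypersurface, possibly disconnected and possibly with boundary. Each $\bar x\in\g$ is of one of three types:
\begin{itemize}
\item $\bar x\in\Om$ lies in exactly one sheet, and not on its boundary;
\item $\bar x\in\po$ lies in exactly one sheet; near $\bar x$, $\po$ is of class $C^3$ and the sheet meets it orthogonally, along its own boundary;
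\item $\bar x\in\Om$ lies in exactly three sheets $\g_{ij},\g_{jl},\g_{li}$, which near $\bar x$ have the same boundary and meet along it at angles $2\pi/3$.
\end{itemize}
We call $T$ the set of points of the third type, and put $S:=T\cup(\g\cap\po)$.
\end{definition}

Thus $S$ is a compact $(n-2)$-dimensional manifold, a finite set if $n=2$. Let $\nu_{ij}$ be the unit normal to $\g_{ij}$ pointing into $\Om_j$, and $\eta_{ij}$ the outer conormal on $\partial\g_{ij}$. Let $B_{ij}:=D_\g\nu_{ij}$, a symmetric matrix with $B_{ij}\nu_{ij}=0$, and $H_{ij}:=\operatorname{tr}B_{ij}$. We write $z_i$ for the restriction of a function $z$ to $\Om_i$.

\begin{definition}
Let $\g$ be a network, and let $\pdo$ be relatively open in $\po$, with closure disjoint from $\g$. Given $u\in H^1(\Om\setminus\g)$, the pair $(u,\g)$ is \emph{critical} if $\int_\Om\nabla u\cdot\nabla z=0$ for all $z\in H^1(\Om\setminus\g)$ vanishing on $\pdo$, and
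\begin{equation}\label{eq:crit}
H_{ij}+|\nabla u_i|^2-|\nabla u_j|^2=0\qquad\text{on }\g_{ij}\setminus S.
\end{equation}
It has \emph{non-vanishing jump} if $u_i\ne u_j$ at every point of $\g_{ij}$, for all $i\neq j$.
\end{definition}

These pointwise conditions make sense by Lemma~\ref{lem:u} below. In the plane it is enough to assume, as in \cite{Cri}, that the arcs are $C^{2,\alpha}$ up to their endpoints (Remark~\ref{rem:C3}).

\begin{definition}\label{def:U}
An open set $U\subset\R^n$ is an \emph{admissible subdomain} if $\g\subset U$, if $\overline U$ does not meet the relative boundary of $\pdo$, and if $u$ is $C^1$ up to $\po$ near each point of $(\overline U\cap\po)\setminus\g$.
\end{definition}

The last requirement holds whenever $\po$ and the Dirichlet datum are $C^{1,\alpha}$ near $\overline U$. It is not listed in \cite{Cri}, where competitors cannot open new cracks. It ensures that $\nabla u$ is bounded in $\Om\cap U$.

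We say that a function has \emph{zero data} if it vanishes a.e.\ in $\Om\setminus U$ and has zero trace on $\pdo$. We set
\begin{gather*}
H^1_U:=\{z\in H^1(\Om\setminus\g): z\text{ has zero data}\},\\
\mathcal A_U:=\{v\in SBV(\Om): v-u\text{ has zero data}\}.
\end{gather*}
The phase $\Om_i$ is \emph{free} if $\chi_{\Om_i}\in H^1_U$. Let $\mathcal N$ be the span of the characteristic functions of the free phases, that is, $\mathcal N=\{z\in H^1_U:\nabla z=0\}$. Adding an element of $\mathcal N$ to $u$ does not change $\ms(u,\g)$. We therefore introduce
\[
\dd(v,u):=\int_\Om\min\{|v-u|,1\},\qquad \dd_0(v):=\inf_{z\in\mathcal N}\dd(v,u+z).
\]

\noindent\textbf{Notation.} From now on $(u,\g)$ is critical and $U$ is admissible. Unless otherwise stated, $c,C>0$ depend only on these data. Integrals are taken with respect to the Hausdorff measure of the appropriate dimension. We write $\int_\g$ for $\sum_{i<j}\int_{\g_{ij}}$ and $\int_{\partial\g}$ for $\sum_{i<j}\int_{\partial\g_{ij}}$, dropping the indices from the integrand. For a matrix $A$ we put $A[x,y]:=Ax\cdot y$, and $(x\otimes y)z:=(y\cdot z)x$.

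\section{Preliminary results}

\subsection{Geometric preliminaries}
We set
\begin{gather*}
d_i:=\dist(\cdot,\Om_i),\qquad d_{ij}:=d_i+d_j,\\
r:=\min\{1,\dist(\cdot,S)\},\qquad r_i:=r+d_i,\qquad r_{ij}:=r+d_{ij}.
\end{gather*}
On $\overline\Om$ the function $d_{ij}$ is comparable to $\dist(\cdot,\g_{ij})$, and it is bounded away from zero if $\g_{ij}$ is empty.

Near $\bar x\in S\cap\overline\Om_i$, the boundary of $\Om_i$ has two faces, which form an angle of $2\pi/3$ or $\pi/2$. Let $s_1,s_2$ be the signed distances from $C^3$ extensions of the faces, and let $y$ be the orthogonal projection onto the tangent space to $S$ at $\bar x$. Then $(s_1,s_2,y)$ are $C^3$ coordinates, which we call \emph{corner coordinates}. Locally,
\begin{equation}\label{eq:corner}
\Om_i=\{s_1<0,\ s_2<0\},\qquad s_1^+,s_2^+\le d_i\le C(s_1^++s_2^+),\qquad |s_1|,|s_2|\le r.
\end{equation}

For each $i$ we fix a smooth vector field $Z_i$ with
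\begin{equation}\label{eq:Z}
Z_i\cdot\nu_\Om\ge2\ \text{ a.e.\ on }\po,\qquad Z_i\cdot\nu_{ij}\ge2\ \text{ on }\g_{ij}\text{ for all }j\neq i.
\end{equation}
Locally a constant field will do, and these can be glued by a partition of unity. If $x\in\Om$ and $d_i(x)>0$ is small, then $\nabla d_i(x)$ is a non-negative combination of the outer normals to the faces of $\Om_i$ at the nearest point. Hence, for some $\rho_0>0$,
\begin{equation}\label{eq:Zd}
Z_i\cdot\nabla d_i\ge1\qquad\text{a.e.\ in }\Om\cap\{0<d_i<\rho_0\}.
\end{equation}

If $E\subset\Om$ has finite perimeter, $\partial^*E$ is its reduced boundary \emph{in $\R^n$}, $\nu_E$ its outer normal, and $E^{(1)}$ its set of points of density one. On $\partial^*E$ we always take traces from inside $E$. For bounded $g\in SBV(\Om)$ and $X\in C^0(\overline\Om;\R^n)$ with $\dv X\in L^1(\Om)$,
\begin{equation}\label{eq:GG}
\int_E(g\dv X+X\cdot\nabla g)=\int_{\partial^*E}g\,X\cdot\nu_E-\int_{J_g\cap E^{(1)}}[g]\,X\cdot\nu_g ,
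\end{equation}
where $[g]$ is the jump of $g$ in the direction $\nu_g$. For smooth $X$ this follows from \cite[Theorems 3.84 and 3.87]{AFP}. The general case follows by local translation and mollification.

\subsection{Properties of the function $u$}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:u}
Each $u_i$ has an extension in $H^1(\Om)$, still denoted by $u_i$, with the following property. In a neighbourhood of $\overline{\Om\setminus\Om_i}$ it is of class $C^{1,1/2}$, it is of class $C^2$ outside $S$, and $|D^2u_i|\le Cr_i^{-1/2}$.
\end{lemma}

In particular $\nabla u_i$ is continuous on a neighbourhood of $\overline\Om\cap\overline U$ in $\overline\Om$. On $S\cap\overline\Om_i$ it is orthogonal to two independent normals, so it is tangent to $S$.

Suppose that $f$ is bounded on $\overline\Om\cap\overline U$, vanishes on $\g_{ij}$, and near $\g_{ij}$ is $C^{0,1/2}$ with $|\nabla f|\le Cr^{-1/2}$. Then
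\begin{equation}\label{eq:vanish}
|f|\le Cd_{ij}r_{ij}^{-1/2}\qquad\text{on }\overline\Om\cap\overline U.
\end{equation}
To see this, use the gradient bound where $\dist(\cdot,\g_{ij})\le r/2$, and the H\"older bound elsewhere. Moreover,
\begin{equation}\label{eq:neu}
|\nabla u_i\cdot\nu_\Om|\le Cd_ir_i^{-1/2}\qquad\text{a.e.\ on }(\po\cap\overline U)\setminus\pdo .
\end{equation}
Indeed, the left-hand side vanishes on $\overline\Om_i$. At the points of $\po$ where $d_i$ is small and positive it is $O(r^{1/2})$, and there $r$ is comparable to $d_i$.

\section{The second variation}

On $\g_{ij}$ we define
\[
a_{ij}:=2B_{ij}[\nabla u_j,\nabla u_j]-2B_{ij}[\nabla u_i,\nabla u_i]-|B_{ij}|^2.
\]
On $\g_{ij}\cap\po$ we put $q_{ij}:=-D\nu_\Om[\nu_{ij},\nu_{ij}]$. At a point of $T$ where the phases $i,j,l$ meet we put
\[
q_{ij}:=-\tfrac43M[\eta_{ij},\nu_{ij}],\qquad M:=B_{ij}+B_{jl}+B_{li}.
\]
Both $a_{ij}$ and $q_{ij}$ are symmetric in $i,j$.

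Let $\widetilde H^1(\g)$ be the space of families $\p=(\p_{ij})$ with $\p_{ij}=-\p_{ji}\in H^1(\g_{ij})$ and $\p_{ij}+\p_{jl}+\p_{li}=0$ on $T$, wherever the phases $i,j,l$ meet. For $\p\in\widetilde H^1(\g)$ and $z\in H^1_U$ let
\[
\ell_\p(z):=-\sum_{i\ne j}\int_{\g_{ij}}z_i\dv_\g(\p_{ij}\nabla u_i),
\]
the sum being over ordered pairs. The divergence is bounded by $C(|\nabla_\g\p|+|\p|r^{-1/2})$. This lies in $L^p$ for all $p<2$, because the traces of $\p$ on the level sets of $r$ near $S$ are bounded in $L^2$. The trace of $z_i$ lies in $L^{p'}$ for some $p'>2$. So $\ell$ is a continuous bilinear form. Since $\nabla u_i\cdot\eta_{ij}=0$ on $\partial\g_{ij}$, when the $z_i$ are $C^1$ up to $\g$ we have
\begin{equation}\label{eq:ell}
\ell_\p(z)=\sum_{i\ne j}\int_{\g_{ij}}\p_{ij}\nabla u_i\cdot\nabla z_i .
\end{equation}
In particular $\ell_\p$ vanishes on $\mathcal N$. Hence there is $v_\p\in H^1_U$, unique modulo $\mathcal N$, such that $\int_\Om\nabla v_\p\cdot\nabla z=-\ell_\p(z)$ for all $z\in H^1_U$.

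\begin{definition}
The \emph{second variation} at $(u,\g)$ in $U$ is the continuous quadratic form on $\widetilde H^1(\g)$ given by
\[
\partial^2\ms[\p]:=Q(\p)-2\int_\Om|\nabla v_\p|^2,\qquad
Q(\p):=\int_\g\bigl(|\nabla_\g\p|^2+a\p^2\bigr)+\int_{\partial\g}q\p^2 .
\]
The pair is \emph{strictly stable} in $U$ if $\partial^2\ms[\p]>0$ for all $\p\ne0$.
\end{definition}

\begin{remark}\label{rem:plane}
If $n=2$, then $\nabla u_i=0$ on $S\cap\overline\Om_i$. By \eqref{eq:crit} we get $a=H^2$, and $q=0$ on $T$, while $q=-H_{\po}$ on $\g\cap\po$. So $\partial^2\ms$ is the form of \cite{Cri} and, when $T$ is empty, that of \cite{BM}. For $\p$ supported away from $S$ the expression goes back to \cite{CMM}. A junction term of the above kind is familiar from soap bubble clusters \cite{HMRR}.
\end{remark}

We now rewrite $Q$ without boundary terms, by means of a suitable extension of the normals.

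\begin{lemma}\label{lem:nu}
The normals extend to unit fields $\nu_{ij}=-\nu_{ji}$ of class $C^2$ near $\g_{ij}$, tangent to $\po$, such that:
\begin{itemize}
\item[(i)] $b_{ij}:=D\nu_{ij}\,\nu_{ij}$ satisfies $b_{ij}\cdot\eta_{ij}=q_{ij}$ on $\partial\g_{ij}$;
\item[(ii)] where the phases $i,j,l$ meet, $N:=\nu_{ij}+\nu_{jl}+\nu_{li}$ and $DN$ vanish on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that on $T$, with sums over the pairs $ij,jl,li$,
\begin{equation}\label{eq:M}
M+\sum q\,\eta\otimes\nu=0.
\end{equation}
Since $\sum\nu=0$ along $T$, the symmetric matrix $M$ vanishes on the tangent space to $T$, and so acts on the normal plane. Its trace $\sum H$ is zero by \eqref{eq:crit}. The three bases $(\eta,\nu)$ of that plane differ by rotations of $2\pi/3$. Hence the matrices $\eta\otimes\nu$ form a basis of its traceless endomorphisms, and they have the same skew part. It follows that $M=-\sum q'\eta\otimes\nu$ with $\sum q'=0$. Then $M[\eta_{ij},\nu_{ij}]=\frac34(q'_{jl}+q'_{li})=-\frac34q'_{ij}$, so that $q'=q$.

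\emph{Step 2.} Let $s_1$ be the signed distance from an extension of $\g_{ij}$, with $\nabla s_1=\nu_{ij}$ on $\g_{ij}$. Near a point of $\g_{ij}\setminus S$ we take the field $\nabla s_1$. Near $\g_{ij}\cap\po$ we take, in corner coordinates,
\[
\nabla s_1-f(s_1,0,y)\nabla s_2,\qquad f:=\nabla s_1\cdot\nabla s_2 .
\]
It is tangent to $\po$, and it equals $\nu_{ij}$ on $\g_{ij}$ because $f(0,0,y)=0$. Near $T$ we take $\nabla s_1$ if $n=2$, and otherwise
\[
\nabla s_1+s_1\int_{\R^{n-2}}(q_{ij}\eta_{ij})(y+s_1y')\,\kappa(y')\,dy',
\]
where $\kappa$ is a mollifier. This field is $C^2$: the function $q\eta$ is $C^1$, and the factor $s_1$ compensates one derivative falling on the rescaled mollifier. Its derivative in the direction $\nu_{ij}$ is $q_{ij}\eta_{ij}$ on $T$.

We glue these fields by a partition of unity and normalize. They agree on $\g_{ij}$, and $q\eta\perp\nu$, so the stated properties persist. On $T$ we obtain $D\nu_{ij}=B_{ij}+q_{ij}\eta_{ij}\otimes\nu_{ij}$. This gives (i) on $T$, and (ii) by \eqref{eq:M}. On $\g_{ij}\cap\po$, (i) follows by differentiating $\nu_{ij}\cdot\nu_\Om=0$ in the direction $\nu_{ij}$.
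\end{proof}

We have $b\cdot\nu=0$ near $\g_{ij}$, and $D\nu=B+b\otimes\nu$ on $\g_{ij}$. Therefore, on $\g_{ij}$,
\[
\dv\nu=H,\qquad \partial_\nu\dv\nu=\dv b-\operatorname{tr}\bigl((D\nu)^2\bigr)=\dv_\g b-|b|^2-|B|^2 .
\]
Differentiating the Neumann condition gives $D^2u_i[\nu,\nabla u_i]=-B[\nabla u_i,\nabla u_i]$, and likewise for $u_j$. So the function $h^0_{ij}:=\dv\nu_{ij}+|\nabla u_i|^2-|\nabla u_j|^2$ vanishes on $\g_{ij}$, and $\partial_\nu h^0=a+\dv_\g b-|b|^2$ on $\g_{ij}\setminus S$. The divergence theorem for $\p^2b$ and Lemma~\ref{lem:nu}(i) yield
\begin{equation}\label{eq:Q}
Q(\p)=\int_\g\bigl(|\nabla_\g\p+\p b|^2+\p^2\,\partial_\nu h^0\bigr).
\end{equation}

\section{A local minimality result}

This section is concerned with our main theorem.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $(u,\g)$ be a critical pair and let $U$ be an admissible subdomain. The following are equivalent.
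\begin{itemize}
\item[(i)] $(u,\g)$ has non-vanishing jump and is strictly stable in $U$.
\item[(ii)] There are $\delta,c>0$ such that every $v\in\mathcal A_U$ with $\dd(v,u)\le\delta$ satisfies
\[
\ms(v)-\ms(u,\g)\ge c\Bigl(\dd_0(v)^2+\int_{J_v}\dist(x,\g)^2\Bigr).
\]
\end{itemize}
In particular, under {\rm(i)} we have $\ms(v)>\ms(u,\g)$ for all $v\in\mathcal A_U$ with $\|v-u\|_{L^1}\le\delta$ and $v-u\notin\mathcal N$.
\end{theorem}

We prove here that (i) implies (ii). The converse, and the optimality of the exponent, are in the Appendix.

\subsection{Construction of the calibrating fields}

\begin{proposition}\label{prop:xi}
There are Lipschitz fields $\xi_1,\dots,\xi_m$ on $\overline\Om$, tangent to $\po$, such that $\xi_{ij}:=\xi_i-\xi_j$ satisfies, for $i\ne j$,
\begin{gather}
|\xi_{ij}|\le1-cd_{ij}^3\qquad\text{in }\overline\Om,\label{eq:xi1}\\
|\xi_{ij}-\nu_{ij}|\le C\frac{d_{ij}^3}{r_{ij}},\qquad |D(\xi_{ij}-\nu_{ij})|\le C\frac{d_{ij}^2}{r_{ij}}\qquad\text{near }\g_{ij}.\label{eq:xi2}
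\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: fields satisfying \eqref{eq:xi2}.} Near $\bar x\in\g_{ij}\setminus T$ let $\xi_i'=-\xi_j'=\nu_{ij}/2$, the other fields being zero. Near $\bar x\in T$, where the phases $i,j,l$ meet, let
\[
\widetilde\nu_{ij}=-\widetilde\nu_{ji}:=\nu_{ij}-\frac{d_{ij}^3}{d_{ij}^3+d_{jl}^3+d_{li}^3}\,N ,
\]
and define $\widetilde\nu_{jl},\widetilde\nu_{li}$ by cyclic permutation. The three fields add up to zero. The denominator is comparable to $r^3$, while $|N|\le Cr^2$ and $|DN|\le Cr$ by Lemma~\ref{lem:nu}. So $\widetilde\nu_{ij}$ satisfies \eqref{eq:xi2}. Put $\xi_i':=(\widetilde\nu_{ij}+\widetilde\nu_{il})/3$, similarly for $j$ and $l$, and let the other fields be zero. Then $\xi_i'-\xi_j'=\widetilde\nu_{ij}$ and $|\xi_i'(\bar x)|=1/\sqrt3$.

Cover $\g$ by finitely many small balls of these kinds, so that each closed ball meets only those $\overline\Om_i$ that contain its centre. Glue the local fields by non-negative cut-off functions whose sum is at most $1$, and equals $1$ near $\g$. We obtain global fields $\xi_i'$ that are tangent to $\po$, satisfy \eqref{eq:xi2}, and obey
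\[
|\xi_i'|\le\tfrac23,\qquad |\xi_{ij}'|\le1+C_0d_{ij}^3/r_{ij}\qquad\text{in }\overline\Om .
\]

\emph{Step 2: shortening.} Let $\phi_i:=\min\{1,\Lambda d_i^3/r_i\}$ with $\Lambda:=96C_0$, and put $\xi_i:=(1-\phi_i)\xi_i'$. Then \eqref{eq:xi2} still holds. Consider a point where, say, $d_i\ge d_j$. There $\phi_i\ge\phi_j$ and
\[
|\xi_{ij}|=|(1-\phi_i)\xi_{ij}'-(\phi_i-\phi_j)\xi_j'|\le(1-\phi_i)|\xi'_{ij}|+\tfrac23\phi_i .
\]
If $\phi_i<1$, then $d_{ij}^3/r_{ij}\le8\phi_i/\Lambda$. So in all cases $|\xi_{ij}|\le1-\phi_i/4$, which gives \eqref{eq:xi1}.
\end{proof}

Put $h_{ij}:=\dv\xi_{ij}+|\nabla u_i|^2-|\nabla u_j|^2$. By \eqref{eq:vanish} and \eqref{eq:xi2},
\begin{equation}\label{eq:h}
|h_{ij}|\le Cd_{ij}r_{ij}^{-1/2}\ \text{ a.e.\ in }\Om\cap U,\qquad
|\nabla u_i\cdot\xi_{ij}|\le Cd_{ij}r_{ij}^{-1/2}\ \text{ in }\Om\cap\overline U.
\end{equation}

\subsection{Reduction to partitions}

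\begin{definition}
A \emph{configuration} $(E,w)$ consists of a partition $E_1,\dots,E_m$ of $\Om$ into sets of finite perimeter and of a bounded $w\in SBV(\Om)$ with $\ms(w)<\infty$, such that $w$ and all the functions $\chi_{E_i}-\chi_{\Om_i}$ have zero data. It is \emph{normalized} if $\int_{E_i}w=0$ whenever $\Om_i$ is free. We set
\begin{gather*}
\Sigma_{ij}:=\Om\cap\partial^*E_i\cap\partial^*E_j,\quad \Sigma:=\bigcup_{i<j}\Sigma_{ij},\quad K:=J_w\setminus\Sigma,\quad V(E):=\sum_i|E_i\setminus\Om_i|,\\
F(E,w):=\sum_i\int_{E_i}|\nabla u_i+\nabla w|^2+\h(\Sigma)+\tfrac12\h(K).
\end{gather*}
\end{definition}

A configuration represents the function equal to $u_i+w$ on $E_i$. Cracks inside a phase are charged only half of their area, and this discount pays for the following construction.

\begin{lemma}\label{lem:red}
Assume that the jump does not vanish. For every small $\tau>0$ there is $\delta>0$ with the following property. If $v\in\mathcal A_U$, $\dd(v,u)\le\delta$ and $\ms(v)\le\ms(u,\g)+1$, then there is a normalized configuration $(E,w)$ such that
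\begin{gather}
\|w\|_\infty\le2\tau,\qquad V(E)\le\tau,\qquad R:=\ms(v)-F(E,w)\ge0,\notag\\
\h(J_v\setminus\Sigma)\le4R,\quad\ \dd_0(v)\le V(E)+\|w\|_{L^1}+CR,\quad\ V(E)\le C(\dd(v,u)+R),\label{eq:red}
\end{gather}
with $C$ independent of $\tau$. Moreover $E_i\setminus\Om_i\subset\{v\ne u\}$ up to null sets, and $|w|\le|v-u|$ if no phase is free.
\end{lemma}

\begin{proof}
Since the jump does not vanish, there is $t_0\in(0,1)$ such that
\begin{equation}\label{eq:t0}
|u_i-u_j|+d_{ij}\ge2t_0\qquad\text{in }\Om,\quad i\ne j .
\end{equation}
Let $\tau<t_0$, $\lambda_i:=|v-u_i|+d_i$ and $\lambda:=\min_i\lambda_i$. These are $SBV$ functions that jump only on $J_v$. They satisfy $\lambda_i+\lambda_j\ge2t_0$ and $\lambda\le|v-u|$, and $|\nabla\lambda|\le|\nabla v|+C$ in $\Om\cap U$. For $t\in[\tau/2,\tau]$, the set $G_t:=\{\lambda\ge t\}$ is contained in $U$ up to a null set, and $|G_t|\le2\delta/\tau$. For small $\delta$ the relative isoperimetric inequality gives
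\begin{equation}\label{eq:iso}
|G_t|^{(n-1)/n}\le CP(G_t;\Om).
\end{equation}

\emph{Step 1: choice of a level.} Let $\alpha(t):=\h(\Om\cap\partial^*G_t\setminus J_v)$. We claim that, if $\delta$ is small, then
\begin{equation}\label{eq:level}
\alpha(t)\le\int_{G_t}|\nabla v|^2+\frac1{8m}P(G_t;\Om)
\end{equation}
for a set of $t\in(\tau/2,\tau)$ of positive measure. By the coarea formula,
\begin{equation}\label{eq:I}
I(t):=\int_t^\tau\alpha=\int_{\{t<\lambda<\tau\}}|\nabla\lambda|\le C|G_t|^{1/2}\Bigl(\int_{G_t}(1+|\nabla v|^2)\Bigr)^{1/2}.
\end{equation}
Suppose that \eqref{eq:level} fails a.e. Then $I>0$ in $(\tau/2,\tau)$, and \eqref{eq:iso} gives $|G_t|\le C\alpha^{n/(n-1)}$ and $\int_{G_t}(1+|\nabla v|^2)\le C\alpha$. Hence $I\le C(-I')^{(2n-1)/(2n-2)}$, that is, $-(I^{1/(2n-1)})'\ge c$. Thus $I(\tau/2)\ge c\tau^{2n-1}$. But \eqref{eq:I} gives $I(\tau/2)\le C(\delta/\tau)^{1/2}$, a contradiction for small $\delta$.

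\emph{Step 2: the configuration.} Fix $t$ satisfying \eqref{eq:level} and such that the sets $A_i:=\{\lambda_i<t\}$ have finite perimeter. Together with $G:=G_t$ they partition $\Om$. Since $\lambda_i+\lambda_j\geq 2t_0>2t$, the function $v$ has no approximate limit on $\Om\cap\partial^*A_i\cap\partial^*A_j$, so $\h$-almost all of this set lies in $J_v$.

Choose $l$ with $\h(\Om\cap\partial^*G\cap\partial^*A_l)\ge P(G;\Om)/m$. Put $E_l:=A_l\cup G$, and $E_i:=A_i$ for $i\ne l$. Let $w:=v-u_i$ on $A_i$ and $w:=0$ on $G$. Then $|w|\le\min\{\tau,|v-u|\}$. We have $|v-u|\ge t$ on $G$, and $|v-u|=\lambda_j\ge t_0$ on $A_i\cap\Om_j$ for $i\ne j$. So $|\chi_{E_i}-\chi_{\Om_i}|\le|v-u|/t$, the pair $(E,w)$ is a configuration, and
\[
V(E)\le|G|+\dd(v,u)/t_0 .
\]

Let $J:=J_v\cup(\Om\cap\partial^*G)$. Up to null sets $\Sigma\cup J_w\subset J$, and $\h(J\setminus\Sigma)\ge P(G;\Om)/m$ by the choice of $l$. Hence
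\[
F(E,w)\le\ms(v)-\int_G|\nabla v|^2+C|G|+\alpha(t)-\tfrac12\h(J\setminus\Sigma).
\]
For small $\delta$, \eqref{eq:iso} gives $C|G|\le P(G;\Om)/(8m)$. With \eqref{eq:level} we obtain $R\ge\frac14\h(J\setminus\Sigma)$, and so $|G|\le CR$.

Finally, for each free phase we subtract from $w$, on $E_i$, its mean $c_i$ over $E_i$. The result is a normalized configuration with the same value of $F$. If $z:=\sum c_i\chi_{\Om_i}\in\mathcal N$, the new $w$ equals $v-u-z$ on $\bigcup_i(A_i\cap\Om_i)$. All the assertions follow.
\end{proof}

\subsection{Estimates in terms of the excess}
For a configuration $(E,w)$ we define
\begin{align*}
\cP(E,w)&:=\sum_{i<j}\int_{\Sigma_{ij}}(1-\xi_{ij}\cdot\nu_{E_i})+\int_\Om|\nabla w|^2+\tfrac12\h(K),\\
\cE(E,w)&:=\cP(E,w)+\sum_i\int_{E_i}d_i+\int_\Om w^2 ,
\end{align*}
and we call $\cE$ the \emph{excess}. By \eqref{eq:xi1},
\begin{equation}\label{eq:tilt}
1-\xi_{ij}\cdot\nu_{E_i}\ge\tfrac12|\nu_{E_i}-\xi_{ij}|^2+cd_{ij}^3 .
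\end{equation}
For Lipschitz fields $X_i$ tangent to $\po$, and $X_{ij}:=X_i-X_j$, the divergence theorem gives
\begin{equation}\label{eq:paired}
\sum_{i<j}\Bigl(\int_{\Sigma_{ij}}X_{ij}\cdot\nu_{E_i}-\int_{\g_{ij}}X_{ij}\cdot\nu_{ij}\Bigr)=\sum_{i\ne j}\int_{E_i\cap\Om_j}\dv X_{ij}.
\end{equation}
Taking $X_i=\xi_i$ and expanding the squares in $F$, we arrive at the identity
\begin{equation}\label{eq:id}
F(E,w)-\ms(u,\g)=\cP(E,w)+\sum_{i\ne j}\int_{E_i\cap\Om_j}h_{ij}+2\sum_i\int_{E_i}\nabla u_i\cdot\nabla w .
\end{equation}

For $\gamma\in[0,1]$ we define a bounded function $e_\gamma$ on $\partial^*E_i$ by
\[
e_\gamma:=|\nu_{E_i}-\xi_{ij}|+d_{ij}r_{ij}^{-\gamma/2}\ \text{ on }\Sigma_{ij},\qquad e_\gamma:=d_ir_i^{-\gamma/2}\ \text{ on }\po .
\]

\begin{lemma}\label{lem:basic}
Let $\cE(E,w)\le\e^2$. If $g\in SBV(\Om)$ is bounded and non-negative, with $J_g\subset\Sigma\cup K$, then
\begin{equation}\label{eq:trace}
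\int_{\partial^*E_i}g+|D(g\chi_{E_i})|(\R^n)+\|g\|_{L^{\frac n{n-1}}(E_i)}\le C\int_{E_i}(g+|\nabla g|)+C\e^2\|g\|_\infty .
\end{equation}
Moreover, for $0\le\gamma<1$, $t>0$ and $0<\rho\le2$,
\begin{gather}
\int_{E_i}d_ir_i^{-\gamma}+\int_{\partial^*E_i}e_\gamma^2\le C_\gamma\e^2,\label{eq:weight}\\
|E_i\cap\{d_i\ge t\}|\le C(\e/t)^{\frac{2n}{n-1}},\qquad |(E_i\setminus\Om_i)\cap\{r<\rho\}|\le C\rho^{1/2}\e .\label{eq:vol}
\end{gather}
In particular $V(E)\le C\e$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{eq:Z} and \eqref{eq:tilt}, we have $Z_i\cdot\nu_{E_i}\ge1$ on $\partial^*E_i$ outside a set of measure at most $C\e^2$. Also $\h(J_g\cap E_i^{(1)})\le\h(K)\le2\e^2$. So \eqref{eq:GG} with $X=Z_i$ bounds the first term in \eqref{eq:trace}. The bound for the second follows, and then that for the third by the Sobolev inequality.

The choice $g=d_i^2$, for every $i$, gives \eqref{eq:weight} for $\gamma=0$ and the first bound in \eqref{eq:vol}. Next, $|\Om\cap\{0<d_i<t,\ r<\rho\}|\le C\rho t$ and $|E_i\cap\{d_i\ge t\}|\le\e^2/t$. Taking $t=\e\rho^{-1/2}$ we get the second bound.

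\emph{Step 2.} Let $0<\gamma<1$. Take corner coordinates in a small ball centred at $\bar x\in S\cap\overline\Om_i$, and a cut-off function $\zeta\ge0$ supported in that ball. Let $Y$ be the coordinate field with $Y\cdot\nabla s_1=0$ and $Y\cdot\nabla s_2=1$. We claim that, in the ball,
\[
Y\cdot\nu_{E_i}\ge-Ce_0\qquad\text{on }\partial^*E_i .
\]
On $\po$ the normal is $\nabla s_1$ or $\nabla s_2$. If $\bar x\in\g_{ij}$, then $\xi_{ij}$ differs from one of these two fields by $O(d_{ij})$. If $\bar x\notin\g_{ij}$, then $e_0\ge c$ on $\Sigma_{ij}$. This proves the claim.

For $\sigma>0$ let $\Theta(s):=-\int_s^1(|t|+\sigma)^{-\gamma}dt$, so that $-C_\gamma\le\Theta\le0$ on $[-1,1]$. The divergence theorem for $\zeta s_1^+\Theta(s_2)Y$ in $E_i$, with \eqref{eq:corner} and Step 1, gives
\[
\int_{E_i}\frac{\zeta s_1^+}{(|s_2|+\sigma)^\gamma}\le C_\gamma\int_{E_i}d_i+C_\gamma\int_{\partial^*E_i}d_ie_0\le C_\gamma\e^2 .
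\]
Let $\sigma\to0$, and repeat the argument with $s_1$ and $s_2$ exchanged. By \eqref{eq:corner} we get $\int_{E_i}\zeta d_ir_i^{-\gamma}\le C_\gamma\e^2$. Away from $S\cap\overline\Om_i$ we have $r_i\ge c$, so a finite covering bounds the first term in \eqref{eq:weight}.

For the second term, apply \eqref{eq:trace} to $g=d_i^2r_i^{-\gamma}$, which satisfies $g+|\nabla g|\le Cd_ir_i^{-\gamma}$. Then use \eqref{eq:tilt} and $d_{ij}^2r_{ij}^{-\gamma}\le2d_i^2r_i^{-\gamma}+2d_j^2r_j^{-\gamma}$.
\end{proof}

The next lemma expresses the compactness of the last term in \eqref{eq:id}.

\begin{lemma}\label{lem:cross}
Let $\cE(E,w)\le\e^2\le1$. Let $W\in SBV(\Om)$ have zero data, with $J_W\subset\Sigma\cup K$, $\e\|W\|_\infty\le1$ and $\int_{E_i}(W^2+|\nabla W|^2)\le L$. Then, for some $\theta=\theta(n)>0$,
\[
\Bigl|\int_{E_i}\nabla u_i\cdot\nabla W\Bigr|\le C_L\,\e\,\omega^\theta,\qquad\text{where }\ \omega:=\|W\|_{L^2(E_i)}+\e\|W\|_\infty+\e .
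\]
\end{lemma}

\begin{proof}
Constants may depend on $L$, and $\theta$ may decrease from line to line. Note that $\omega\le C$. We apply \eqref{eq:GG} to $W$ and to the field $\nabla u_i$, cut off outside a neighbourhood of $\overline U$. By \eqref{eq:h} and \eqref{eq:neu}, $|\nabla u_i\cdot\nu_{E_i}|\le Ce_1$ wherever the trace of $W$ is not zero. Since $u_i$ is harmonic in $\Om_i$, Lemma~\ref{lem:u} gives
\[
\Bigl|\int_{E_i}\nabla u_i\cdot\nabla W\Bigr|\le C\int_{\partial^*E_i}|W|e_1+C\int_{E_i\setminus\Om_i}|W|r_i^{-1/2}+C\e\omega .
\]

\emph{Step 1: the surface integral.} By \eqref{eq:trace} with $g=W^2$,
\begin{equation}\label{eq:W2}
\int_{\partial^*E_i}W^2+\|W\|^2_{L^{2n/(n-1)}(E_i)}\le C\omega .
\end{equation}
Let $p_0:=2+\frac1{n-1}$ and $g:=\min\{|W|^{p_0}+r^{-1/2},\e^{-2}\}$. By \eqref{eq:W2}, $|W|^{p_0-1}$ is bounded in $L^2(E_i)$. Also $r^{-3/2}\in L^1(\Om)$, because $S$ has codimension two. So \eqref{eq:trace} gives $\int_{\partial^*E_i}g\le C$.

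The part of $\partial^*E_i$ where $g=\e^{-2}$ therefore has measure at most $C\e^2$, and it contributes at most $C\e\omega$ to $\int|W|e_1$. On the remaining part $D$ we have $\int_D(|W|^{p_0}+r^{-1/2})\le C$. Fix $p\in(2,p_0)$. Interpolation with \eqref{eq:W2} gives $\|W\|_{L^p(D)}\le C\omega^\theta$. Define $\gamma<1$ by $1-\gamma=\frac12-\frac1p$. Since $e_1\le r^{-(1-\gamma)/2}e_\gamma$, H\"older's inequality and \eqref{eq:weight} yield
\[
\int_D|W|e_1\le\|W\|_{L^p(D)}\|e_\gamma\|_{L^2(D)}\Bigl(\int_Dr^{-1/2}\Bigr)^{1-\gamma}\le C\e\omega^\theta .
\]

\emph{Step 2: the volume integral.} Let $f:=d_i(r+\Lambda d_i)^{-1/2}$ with $\Lambda:=2\|Z_i\|_{L^\infty(\Om)}$. By \eqref{eq:Zd}, $Z_i\cdot\nabla f\ge\frac14(r+\Lambda d_i)^{-1/2}$ where $0<d_i<\rho_0$. Hence
\[
\dv(fZ_i)\ge c\,r_i^{-1/2}\chi_{\Om\setminus\Om_i}-Cd_i^{1/2}\qquad\text{a.e.\ in }\Om .
\]
Moreover $f\le Ce_1$ on $\partial^*E_i$. So \eqref{eq:GG}, applied to $|W|$ and $fZ_i$, gives
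\[
\int_{E_i\setminus\Om_i}|W|r_i^{-1/2}\le C\int_{\partial^*E_i}|W|e_1+C\e\omega+C\int_{E_i}|W|d_i^{1/2}+C\|f\|_{L^2(E_i)} .
\]
The first term on the right was estimated in Step 1, and the third is at most $C\e\omega$. For the last one we split $E_i$ at the level $d_i=t:=\e^{1/(2n)}$. By \eqref{eq:weight} and \eqref{eq:vol},
\[
\int_{E_i}f^2\le Ct^{1/2}\int_{E_i}d_ir_i^{-1/2}+C(\e/t)^{\frac{2n}{n-1}}\le C\e^{2+\frac1{4n}} .\qedhere
\]
\end{proof}

\subsection{Blow-up and coercivity}
For $\p\in\widetilde H^1(\g)$ and $z\in H^1_U$ we put
\begin{align*}
\cP_0(\p,z)&:=\frac12\int_\g|\nabla_\g\p+\p b|^2+\int_\Om|\nabla z|^2,\\
F_0(\p,z)&:=\frac12Q(\p)+\int_\Om|\nabla z|^2+2\ell_\p(z)=\frac12\partial^2\ms[\p]+\int_\Om|\nabla(z-v_\p)|^2 .
\end{align*}

We call $\zeta\in H^1_U$ \emph{regular} if each $\zeta_i$ has a bounded extension in $H^1(\Om)$, again denoted by $\zeta_i$, which has zero data and is smooth near $\overline{\Om\setminus\Om_i}$. Regular functions are dense in $H^1_U$. Indeed, let $\chi\in C_c^\infty(U\setminus\overline{\pdo})$ equal $1$ near $\g$, and write $z_i=\chi z_i+(1-\chi)z_i$. It suffices to replace $z_i$ by a smooth approximation in the first term and by a truncation in the second.

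\begin{proposition}\label{prop:blow}
Let $(E^k,w_k)$ be configurations with $\|w_k\|_\infty\to0$ and $\cE(E^k,w_k)=O(\e_k^2)$, where $\e_k\to0^+$. Write $F_k,\cP_k$ for the corresponding values of $F,\cP$. Then there are $\p\in\widetilde H^1(\g)$ and $z\in H^1_U$ such that, along a subsequence,
\begin{gather}
\frac{w_k}{\e_k}\to z\ \text{ in }L^2(\Om),\qquad \frac{V(E^k)}{\e_k}\to\int_\g|\p|,\qquad \frac1{\e_k^2}\sum_i\int_{E_i^k}d_i\to\frac12\int_\g\p^2,\label{eq:b1}\\
\liminf_k\e_k^{-2}\cP_k\ge\cP_0(\p,z),\label{eq:b2}\\
\e_k^{-2}\bigl(F_k-\ms(u,\g)-\cP_k\bigr)\to F_0(\p,z)-\cP_0(\p,z).\label{eq:b3}
\end{gather}
\end{proposition}

\begin{proof}
We drop the index $k$ from $E_i$, $\Sigma$ and $\e$, and pass to subsequences freely. The previous two lemmas apply with a fixed multiple of $\e$.

\emph{Step 1: height functions.} Fix $i<j$ and a relatively open set $\g'\Subset\g_{ij}\setminus S$ with regular boundary. In this step constants may depend on $\g'$. For $y\in\g'$ write $\nu=\nu_{ij}(y)$, and let $\Pi$ be the projection onto $\nu^\perp$. For small $\rho$, the map $(y,s)\mapsto y+s\nu$ is a diffeomorphism of $\g'\times(-\rho,\rho)$ onto a cylinder $\mathcal C\Subset\Om\cap U$. We may assume that in $\mathcal C$ we have $d_i=s^+$, $d_j=s^-$, $d_l\ge c$ for $l\neq i,j$, and $|\xi_{ij}-\nu|\le\frac12$.

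The \emph{label} of a point is the index of the set $E_l$ that contains it. By the slicing theorem for $BV$ functions \cite[Theorem 3.108]{AFP}, for a.e.\ $y$ the label is piecewise constant on the fibre over $y$. It jumps exactly at the points of $\Sigma$, and its one-sided limits are the traces.

Call a point of $\Sigma\cap\mathcal C$ \emph{good} if it lies in $\Sigma_{ij}$ and $\nu_{E_i}\cdot\nu\ge\frac12$, and \emph{bad} otherwise. By \eqref{eq:tilt}, the bad points have measure at most $C\e^2$. At a good point the label passes from $i$ to $j$ as $s$ increases. So between two good points of a fibre there is a bad one.

Let $\g'_k$ be the set of $y$ whose fibre has exactly one jump, and that jump is good. Almost every other fibre either contains a bad point or has a constant label $l$, in which case $\int d_l\,ds\ge c$. Hence $\h(\g'\setminus\g'_k)\le C\e^2$. On each fibre the good points outnumber the bad ones by at most one, and at good points the Jacobian of the projection onto $\g'$ is at least $c$. By the area formula, the whole part of $\Sigma\cap\mathcal C$ over $\g'\setminus\g_k'$ has measure at most $C\e^2$.

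Define $\psi_k\in BV(\g')$ and $\p_k$ by
\[
\psi_k(y):=\int_{-\rho}^\rho(\chi_{E_i}-\chi_{\Om_i})(y+s\nu)\,ds,\qquad\p_k:=\psi_k/\e .
\]
For $y\in\g'_k$ the jump is at $y+\psi_k\nu$. The bounds on $\sum_l\int_{E_l}d_l$ and on $\h(\g'\setminus\g'_k)$ show that $\p_k$ is bounded in $L^2(\g')$. The measure $D\psi_k$ is the projection onto $\g'$ of the derivative of $\chi_{E_i}$ with respect to $y$. So the area formula gives
\[
D\psi_k=\e g_k\h+\mu_k,\qquad|\mu_k|(\g')\le C\e^2,\qquad \e g_k:=-\chi_{\g'_k}\frac{(I+\psi_kB)\Pi\nu_{E_i}}{\nu_{E_i}\cdot\nu},
\]
where $\nu_{E_i}$ is evaluated at the jump.

Let $\sigma_k:=\e^{-1}\chi_{\g'_k}(\nu_{E_i}-\xi_{ij})$, also evaluated at the jump. It is bounded in $L^2(\g')$ by \eqref{eq:tilt}. Since $\Pi\xi_{ij}(y+s\nu)=sb+O(s^2)$,
\begin{equation}\label{eq:sigma}
\Pi\sigma_k=-(\nu_{E_i}\cdot\nu)(I+\psi_kB)^{-1}g_k-\p_kb+O(|\psi_k\p_k|)\qquad\text{on }\g'_k .
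\end{equation}
Thus $g_k$ is bounded in $L^2$. It follows that $\p_k$ is bounded in $BV(\g')$, and converges in $L^1$ to some $\p_{ij}\in H^1(\g')$, with $g_k\rightharpoonup\nabla_\g\p_{ij}$. By the chain rule,
\[
|D(\p_k^2)|(\g')\le2\int_{\g'}|\p_k||g_k|+2\rho\,\e^{-2}|\mu_k|(\g')\le C .
\]
So $\p_k^2$ is equi-integrable, and $\p_k\to\p_{ij}$ in $L^2(\g')$.

The matrix in front of $g_k$ in \eqref{eq:sigma} and the area element of the graph over $\g'_k$ are bounded, and tend in measure to $-I$ and $1$. Hence $\Pi\sigma_k\rightharpoonup-(\nabla_\g\p_{ij}+\p_{ij}b)$ in $L^2$, and \eqref{eq:tilt} gives
\begin{equation}\label{eq:lsc}
\liminf_k\frac1{\e^2}\int_{\Sigma_{ij}}(1-\xi_{ij}\cdot\nu_{E_i})\ge\frac12\int_{\g'}|\nabla_\g\p_{ij}+\p_{ij}b|^2 .
\end{equation}
Similarly $\frac12\int_{\g'}\p_{ij}^2\le\liminf\e^{-2}\sum_l\int_{E_l}d_l$.

Finally, by \eqref{eq:vol}, the part of $\mathcal C\cap\bigcup_l(E_l\setminus\Om_l)$ over $\g'\setminus\g'_k$ has volume at most $Ct\e^2+C(\e/t)^{2n/(n-1)}$ for every small $t$. Its volume is therefore $o(\e^2)$. In particular $\e^{-1}(\chi_{E_i}-\chi_{\Om_i})$ converges weakly in $\mathcal C$ to the measure with density $\p_{ij}$ on $\g'$, so $\p_{ij}$ does not depend on the cylinder.

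\emph{Step 2: volume integrals.} We exhaust $\g_{ij}\setminus S$ by sets $\g'$. The bounds just obtained for $\p_{ij}$ and $\nabla_\g\p_{ij}+\p_{ij}b$ do not depend on $\g'$. So we obtain $\p_{ij}\in H^1(\g_{ij})$, and \eqref{eq:lsc} holds with $\g_{ij}$ in place of $\g'$. Set $\p_{ji}:=-\p_{ij}$.

Let $i\ne j$ and let $f$ be a function on $\Om_j\cap U$. Below, expansions are meant as $s\to0^+$, locally uniformly for $y\in\g_{ij}\setminus S$. We claim that
\begin{equation}\label{eq:B0}
\frac1\e\int_{E_i\cap\Om_j}f\to\int_{\g_{ij}}f_0\,\p_{ij}^+
\end{equation}
if $|f|\le C$ and $f(y+s\nu_{ij})=f_0(y)+o(1)$, and that
\begin{equation}\label{eq:B1}
\frac1{\e^2}\int_{E_i\cap\Om_j}f\to\frac12\int_{\g_{ij}}f_1\,(\p_{ij}^+)^2
\end{equation}
if $|f|\le Cd_ir_i^{-1/2}$ and $f(y+s\nu_{ij})=sf_1(y)+o(s)$.

Fix a small $\varrho>0$ and take $\g'\supset\g_{ij}\cap\{r\ge\varrho/2\}$. In the cylinder over $\g'$ the corresponding limits hold, by integration along the fibres over $\g_k'$ and the $L^2$ convergence of $\p_k$. In the rest of $\Om_j\cap\{r\ge\varrho\}$ the function $d_i$ is bounded below, so $E_i$ has volume $o(\e^2)$ there, by \eqref{eq:vol}. The set $\{r<\varrho\}$ contributes at most $C\varrho^{1/2}$ to \eqref{eq:B0}, again by \eqref{eq:vol}. It contributes at most $C\varrho^{1/4}+o(1)$ to \eqref{eq:B1}, because
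\[
\int_{E_i\cap\{r<\varrho\}}d_ir_i^{-1/2}\le(2\varrho)^{1/4}\int_{E_i}d_ir_i^{-3/4}+C|E_i\cap\{d_i\ge\varrho\}| .
\]
Letting $\varrho\to0$ proves the claims.

The choices $f=1$ and $f=d_i$ give the last two limits in \eqref{eq:b1}. By \eqref{eq:h} and \eqref{eq:xi2} we may also take $f=h_{ij}$, and we find
\begin{equation}\label{eq:hlim}
\frac1{\e^2}\sum_{i\ne j}\int_{E_i\cap\Om_j}h_{ij}\to\frac12\int_\g\p^2\,\partial_\nu h^0 .
\end{equation}

\emph{Step 3: the condition on $T$.} Let $A$ be a constant skew-symmetric matrix and $\zeta\in C^1_c(\Om)$. We use \eqref{eq:paired} with $X_i=\zeta A\xi_i$. Since $X_{ij}\cdot\xi_{ij}=0$, the integrals over $\g_{ij}$ vanish, and $|X_{ij}\cdot\nu_{E_i}|\le C|\zeta||\nu_{E_i}-\xi_{ij}|$. Divide by $\e$. Using \eqref{eq:B0} on the right, and \eqref{eq:tilt} and \eqref{eq:trace} with $g=\zeta^2$ on the left, we get
\[
\Bigl|\int_\g\p\,\dv(\zeta A\nu)\Bigr|\le C\Bigl(\int_\Om\bigl(\zeta^2+|\nabla(\zeta^2)|\bigr)\Bigr)^{1/2}.
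\]
Take $\zeta=\zeta_0\chi(r/\varrho)$. Here $\zeta_0$ is smooth and supported near a point $\bar x\in T$ where the phases $i,j,l$ meet, and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The right-hand side is $O(\varrho^{1/2})$. On each sheet $\nabla r\to-\eta$ as $r\to0$. So in the limit $\varrho\to0$
\[
\int_T\zeta_0\sum\p\,A[\nu,\eta]=0,
\]
the sum being over $ij,jl,li$. The three bases $(\nu,\eta)$ have the same orientation, so $A[\nu,\eta]$ is the same for all of them. It is non-zero near $\bar x$ for a suitable $A$. Hence $\p_{ij}+\p_{jl}+\p_{li}=0$, and $\p\in\widetilde H^1(\g)$.

\emph{Step 4: compactness of $W_k:=w_k/\e$.} We have $\e\|W_k\|_\infty\to0$. By \eqref{eq:trace}, applied to the positive and negative parts of $W_k$ and to $W_k^2$, the functions $W_k\chi_{E_i}$ are bounded in $BV(\R^n)$ and in $L^{2n/(n-1)}$. So $W_k\to z$ in $L^2(\Om)$, for some $z$ vanishing outside $U$.

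In $\{\dist(\cdot,\g)>t\}$ the set $\Sigma\cup K$ has measure at most $C_t\e^2$, by \eqref{eq:tilt}. Thus the jump part of $DW_k$ tends to zero there. It follows that $z\in H^1(\Om\setminus\g)$ and $\nabla W_k\rightharpoonup\nabla z$ in $L^2$. The same argument, after extending $W_k$ by zero across $\pdo$, shows that $z$ has zero trace on $\pdo$. Hence $z\in H^1_U$. Together with \eqref{eq:lsc}, this proves \eqref{eq:b2}.

\emph{Step 5: the mixed term.} Let $\zeta\in H^1_U$ be regular. By criticality $\int_{\Om_i}\nabla u_i\cdot\nabla\zeta_i=0$. So, by \eqref{eq:B0} and \eqref{eq:ell},
\[
\frac1\e\sum_i\int_{E_i}\nabla u_i\cdot\nabla\zeta_i=\frac1\e\sum_{i\ne j}\int_{E_i\cap\Om_j}(\nabla u_i\cdot\nabla\zeta_i-\nabla u_j\cdot\nabla\zeta_j)\to\ell_\p(\zeta).
\]
Away from $\g$ the integrand is only in $L^2$. This is harmless, since there $E_i\cap\Om_j$ has volume $o(\e^2)$.

Now let $\|\zeta-z\|_{H^1(\Om\setminus\g)}\le1$. For large $k$, Lemma~\ref{lem:cross} applies to $W=W_k-\zeta_i$, with $L$ independent of $\zeta$. It gives
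\[
\limsup_k\frac1\e\Bigl|\int_{E_i}\nabla u_i\cdot\nabla(W_k-\zeta_i)\Bigr|\le C\|z-\zeta\|_{L^2(\Om)}^\theta .
\]
Letting $\zeta\to z$, we obtain $\e^{-2}\sum_i\int_{E_i}\nabla u_i\cdot\nabla w_k\to\ell_\p(z)$. Now \eqref{eq:b3} follows from \eqref{eq:id}, \eqref{eq:hlim} and \eqref{eq:Q}.
\end{proof}

\begin{proposition}\label{prop:coerc}
Let $(E^k,w_k)$ be normalized configurations with $\|w_k\|_\infty+V(E^k)\to0$ and $\e_k^2:=\cE(E^k,w_k)>0$. Assume that
\[
\limsup_k\e_k^{-2}\bigl(F_k-\ms(u,\g)\bigr)\le0 .
\]
Then $\e_k\to0$. Moreover, along the subsequence given by Proposition~\ref{prop:blow}, we have $\p\ne0$ and
\begin{equation}\label{eq:neg}
\tfrac12\partial^2\ms[\p]\le F_0(\p,z)\le\liminf_k\e_k^{-2}\bigl(F_k-\ms(u,\g)\bigr)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $\e_k^2-\cP_k\to0$, and the terms containing $h_{ij}$ in \eqref{eq:id} tend to zero. By \eqref{eq:GG}, the last sum in \eqref{eq:id} is bounded in absolute value by $C\|w_k\|_\infty(1+F_k)\le o(1)(1+\e_k^2)$. So $\e_k^2\le o(1)(1+\e_k^2)$, and $\e_k\to0$. Then \eqref{eq:neg} follows from \eqref{eq:b2} and \eqref{eq:b3}.

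Suppose that $\p=0$. Then $F_0(\p,z)=\int_\Om|\nabla z|^2$, so $z\in\mathcal N$. By the normalization $z$ has zero mean on every free phase, hence $z=0$. Now \eqref{eq:b1} gives $\e_k^{-2}\cP_k\to1$, and \eqref{eq:b3} gives $\e_k^{-2}(F_k-\ms(u,\g))\to1$. This contradicts the assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
There are $\tau,c>0$ such that
\[
F(E,w)-\ms(u,\g)\ge c\,\cE(E,w)
\]
for all normalized configurations with $\|w\|_\infty\le2\tau$ and $V(E)\le\tau$. Indeed, both sides vanish when $\cE=0$. If the claim failed, Proposition~\ref{prop:coerc} would give $\p\ne0$ with $\partial^2\ms[\p]\le0$, against strict stability.

Let $\delta$ be given by Lemma~\ref{lem:red} for this $\tau$. Take $v\in\mathcal A_U$ with $\dd(v,u)\le\delta$, and put $\Delta:=\ms(v)-\ms(u,\g)$. If $\Delta>1$ the estimate is immediate, since $\dd_0(v)\le|\Om|$ and $\h(J_v)\le C\Delta$. If $\Delta\le1$, the lemma provides $(E,w)$, and
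\[
c\,\cE(E,w)+R\le\Delta\le1 .
\]
By \eqref{eq:red} and Lemma~\ref{lem:basic} we get $\dd_0(v)\le C(\cE(E,w)^{1/2}+R)\le C\Delta^{1/2}$, and
\[
\int_{J_v}\dist(x,\g)^2\le CR+C\sum_{i<j}\int_{\Sigma_{ij}}d_{ij}^2\le C\bigl(R+\cE(E,w)\bigr)\le C\Delta .\qedhere
\]
\end{proof}

\begin{remark}
The theorem also applies to pairs $(v,\g')$ with $\g'$ closed and $v\in H^1(\Om\setminus\g')$: one truncates $v-u$ and passes to the limit.

For $U$ as in Definition~\ref{def:U}, it implies \cite[Theorem 5.1]{Cri} (with uniqueness modulo $\mathcal N$), although no jump condition is assumed there. Indeed, adding a suitable constant in each phase, both to $u$ and to the competitors $(v,\Phi(\g))$, makes the jump non-vanishing and changes no energy. Suppose then that $\Phi_k\to\mathrm{Id}$ in $W^{2,\infty}(\g)$ and $\ms(v_k,\Phi_k(\g))\le\ms(u,\g)$. By lower semicontinuity and the Dirichlet principle, $v_k\to u$ in measure, up to constants in the free phases. So Theorem~\ref{thm:main} applies to $v_k$ for large $k$.
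\end{remark}

\section{Applications}

The same compactness argument gives minimality statements in which the competitor is not assumed to be close to $u$. The first two need no stability assumption. They should be compared with the calibration results of \cite{MM,Mora} and of \cite{Mor}, respectively. We denote by $(\g)_\mu$ the $\mu$-neighbourhood of $\g$.

\begin{proposition}
Let $(u,\g)$ be a critical pair with non-vanishing jump, and let $U$ be admissible.
\begin{itemize}
\item[(a)] There is $\rho>0$ such that $\ms(v)\ge\ms(u,\g)$ for every $v\in\mathcal A_U$ that equals $u$ outside some ball of radius $\rho$.
\item[(b)] There is $\Lambda>0$ such that $\ms(v)+\Lambda\,\dd(v,u)^2\ge\ms(u,\g)$ for all $v\in\mathcal A_U$. Hence, for $\beta>\Lambda|\Om|$, $u$ is the only minimizer in $\mathcal A_U$ of $\ms(v)+\beta\int_\Om|v-u|^2$.
\item[(c)] If $Q(\p)>0$ for all $\p\ne0$, there is $\mu>0$ such that $\ms(v)\ge\ms(u,\g)$ for every $v\in SBV(\Om)$ that equals $u$ outside $(\g)_\mu$.
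\end{itemize}
\end{proposition}

\begin{proof}
In case (c) we take as $U$ a small neighbourhood of $\g$, so that no phase is free. Suppose that one of the statements fails, and let $v_k$ be a counterexample for $\rho=1/k$, $\Lambda=k$ or $\mu=1/k$. In all cases $\ms(v_k)<\ms(u,\g)$ and $\dd(v_k,u)\to0$. Lemma~\ref{lem:red}, with $\tau_k\to0$ slowly, gives configurations to which Proposition~\ref{prop:coerc} applies. Let $(\p,z)$ be the limit, so that $\p\ne0$.

(a) We may assume that the balls shrink to a point. They contain the sets $E_i^k\setminus\Om_i$, so \eqref{eq:B0} gives $\p=0$, a contradiction.

(b) By \eqref{eq:neg}, $R_k+k\,\dd(v_k,u)^2\le\ms(u,\g)-F_k=O(\e_k^2)$. Then \eqref{eq:red} gives $V(E^k)=o(\e_k)$, and $\p=0$ by \eqref{eq:b1}, a contradiction. The last assertion follows from $\dd(v,u)^2\le|\Om|\int_\Om|v-u|^2$.

(c) Since $|w_k|\le|v_k-u|$, we have $z=0$. So $Q(\p)=2F_0(\p,0)\le0$, a contradiction.
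\end{proof}

\begin{remark}
The assumption in (c) holds if $n=2$, $\g$ contains no closed loop, and $H_{\po}<0$ on $\g\cap\po$. Indeed $Q\ge0$ by Remark~\ref{rem:plane}. If $Q(\p)=0$, then $\p$ is constant on each arc and vanishes on those that reach $\po$. By the condition on $T$, the arcs where $\p\neq0$ form a graph with no vertex of degree one. Having no loop, this graph is empty. For a single junction this is the situation of \cite[Section 6]{Cri}, where only small deformations of $\g$ are allowed.
\end{remark}

\section{Appendix}

\subsection{Regularity at the corners}
Estimates of this type are classical in the theory of domains with corners. We include a proof by Campanato's method.

\begin{proof}[Proof of Lemma~\ref{lem:u}]
\emph{Step 1: the estimate in $\Om_i$.} By Schauder theory, near $\g$ the function $u_i$ is $C^2$ up to the boundary, away from $S$. Let $\bar x\in S\cap\overline\Om_i$; all constants will be uniform in $\bar x$. Compose the corner coordinates with an affine map, so that $\bar x$ goes to $0$ and the differential at $\bar x$ is an isometry. Locally $\Om_i$ becomes a wedge $\mathcal W$, the product of a sector of opening $\vartheta\in\{\pi/2,2\pi/3\}$ with $\R^{n-2}$. In it $u$ solves $\dv(A\nabla u)=0$ with the natural boundary condition, and $|A(x)-I|\le C|x|$.

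Let $\|\cdot\|_R$ be the quadratic mean on $\mathcal W\cap B_R$. Let $e(u,R)$ be the minimum of $\|\nabla u-\tau\|_R$ over the vectors $\tau$ parallel to the edge. Let $h$ be harmonic in $\mathcal W\cap B_R$, with $h=u$ on the spherical part of the boundary and zero Neumann data on the faces. Then $\|\nabla(u-h)\|_R\le CR\|\nabla u\|_R$.

By separation of variables, $h$ is a sum of homogeneous harmonic functions whose gradients are orthogonal on every $\mathcal W\cap B_\rho$. Their degrees are $k\pi/\vartheta+l$, with integers $k,l\ge0$. Those of degree less than $3/2$ are the affine functions of the edge variable. Hence $\|\nabla h\|_{R/2}\le\|\nabla h\|_R$ and $e(h,R/2)\le2^{-1/2}e(h,R)$. Consequently
\[
\|\nabla u\|_{R/2}\le(1+CR)\|\nabla u\|_R,\qquad e(u,R/2)\le2^{-1/2}e(u,R)+CR\|\nabla u\|_R .
\]
Iterating, we find $\|\nabla u\|_R\le C$, and then $e(u,R)\le CR^{1/2}$.

Return to the original coordinates. Let $x\in\overline\Om_i\setminus S$ be close to $S$, let $\bar x\in S$ be the nearest point, and put $R:=2r(x)$. There is a bounded vector $\tau$, tangent to $S$ at $\bar x$, such that the quadratic mean of $\nabla u-\tau$ on $\Om_i\cap B_R(\bar x)$ is at most $CR^{1/2}$. Subtract from $u$ the linear function with gradient $\tau$. The difference is harmonic, and its Neumann datum on each face is $O(R)$ and bounded in $C^{1,\alpha}$. The rescaled Schauder estimate in $\Om_i\cap B_{r(x)/2}(x)$ gives $|D^2u(x)|\le Cr(x)^{-1/2}$. By integration, $\nabla u_i\in C^{0,1/2}$.

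\emph{Step 2: extension.} In corner coordinates we set, for $s_1>0$,
\[
u_i(s_1,s_2,y):=6u_i(-s_1,s_2,y)-8u_i(-2s_1,s_2,y)+3u_i(-3s_1,s_2,y),
\]
and then we do the same in $s_2$. This matches derivatives up to order two and preserves the bounds of Step 1. Near the other points of $\g\cap\overline\Om_i$ one reflection suffices. We glue the local extensions by a partition of unity, and let $u_i$ vanish far from $\Om_i$.
\end{proof}

\begin{remark}\label{rem:C3}
Let $n=2$, and assume only that the arcs are $C^{2,\alpha}$ up to their endpoints. Identify $\R^2$ with $\mathbb C$, with a corner of $\Om_i$ at the origin. The map $x\mapsto x^{\pi/\vartheta}$ sends $\Om_i$ locally onto a $C^{1,1/2}$ domain. The transformed function solves a homogeneous Neumann problem there, so it is $C^1$ up to the boundary. Hence $\rho^{-3/2}(u_i(\rho\,\cdot)-u_i(0))$ has a limit as $\rho\to0$. By Schauder estimates the convergence is in $C^2$, up to the arcs, away from the origin. So the tangential derivative of $|\nabla u_i|^2$, which is invariant under this scaling, has a limit at the corner along each arc. By \eqref{eq:crit}, the arcs are $C^3$ up to their endpoints.
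\end{remark}

\subsection{Necessity of the assumptions}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} in Theorem~\ref{thm:main}]
\emph{Step 1: the jump.} Suppose that $u_i(\bar x)=u_j(\bar x)$ at some $\bar x\in\g_{ij}$. For small $\rho$ there is $y\in\g_{ij}$ with $|y-\bar x|\le C\rho$, such that $B_{2\rho}(y)\Subset\Om\cap U$ meets no other sheet. Let $\chi\in C_c^\infty(B_{2\rho}(y);[0,1])$ equal $1$ on $B_\rho(y)$, with $|\nabla\chi|\le C/\rho$. The function $v:=(1-\chi)u+\chi u_i(\bar x)$ has bounded gradient in $B_{2\rho}(y)$ and no jump in $B_\rho(y)$. So $\ms(v)\le\ms(u,\g)+C\rho^n-c\rho^{n-1}$, which contradicts (ii). Thus the jump does not vanish, and \eqref{eq:t0} holds.

\emph{Step 2: smooth variations.} Let $X$ be a $C^2$ field, supported in a small neighbourhood of $\g$ and tangent to $\po$. Let $\Phi_t$ be its flow, and put $\p_{ij}:=X\cdot\nu_{ij}$. Given a regular $\zeta\in H^1_U$, we define for $t>0$
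\[
E_i^t:=\Phi_t(\Om_i),\qquad w_t:=t\zeta_i\ \text{ and }\ v_t:=u_i+t\zeta_i\quad\text{on }E_i^t .
\]
Then $v_t\in\mathcal A_U$, $\dd(v_t,u)\to0$ and $\ms(v_t)\le F(E^t,w_t)$.

On $\g_{ij}$, the derivative at $t=0$ of $\nu_{E_i^t}\circ\Phi_t$ is $-\nabla_\g\p+BX$, and that of $\nu_{ij}\circ\Phi_t$ is $BX+\p b$. By \eqref{eq:xi2}, $t^{-2}|\xi_{ij}-\nu_{ij}|\circ\Phi_t$ is bounded on $\g_{ij}$, and tends to zero outside $S$. Hence $t^{-2}\cP(E^t,w_t)\to\cP_0(\p,\zeta)$, and $\cE(E^t,w_t)=O(t^2)$. Proposition~\ref{prop:blow} applies with $\e=t$. Its limit is $(\p,\zeta)$, because the height functions are $t\p+o(t)$. So \eqref{eq:b3} gives
\begin{equation}\label{eq:up}
\limsup_{t\to0}t^{-2}\bigl(\ms(v_t)-\ms(u,\g)\bigr)\le F_0(\p,\zeta).
\end{equation}

Let $z\in\mathcal N$ and let $t$ be small. If $\|z\|_\infty>t_0/2$, then $\dd(v_t,u+z)\ge c$. Otherwise \eqref{eq:t0} gives $|v_t-u-z|\ge t_0$ on $E_i^t\cap\Om_j$ for $i\neq j$. Hence, by \eqref{eq:b1},
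\begin{equation}\label{eq:low}
\liminf_{t\to0}t^{-1}\dd_0(v_t)\ge t_0\int_\g|\p| .
\end{equation}
Combining (ii), \eqref{eq:up} and \eqref{eq:low}, and letting $\zeta\to v_\p$, we find
\begin{equation}\label{eq:nec}
\partial^2\ms[\p]\ge2ct_0^2\Bigl(\int_\g|\p|\Bigr)^2 .
\end{equation}

\emph{Step 3: density.} It remains to see that the functions $X\cdot\nu$ are dense in $\widetilde H^1(\g)$. Take $X=f\nu_{ij}$, with $f$ smooth and supported near $\g_{ij}$, away from the other sheets. This shows that their closure contains every $\p$ with zero trace on $T$.

For a general $\p$, the field $Y:=\frac23(\p_{ij}\nu_{ij}+\p_{jl}\nu_{jl}+\p_{li}\nu_{li})$ lies in $H^{1/2}(T;\R^n)$, and $Y\cdot\nu=\p$ on $T$. We approximate $Y$ in this space by restrictions of smooth fields $X$ supported near $T$; for $n=2$ we simply take $X=Y$ on $T$. The trace operator has a bounded right inverse, so $\p-X\cdot\nu$ is close in $H^1$ to a function with zero trace on $T$. Hence \eqref{eq:nec} holds on all of $\widetilde H^1(\g)$, and $(u,\g)$ is strictly stable.
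\end{proof}

\begin{remark}
By \eqref{eq:up} and \eqref{eq:low}, $\dd_0(v)^2$ cannot be replaced in Theorem~\ref{thm:main} by a smaller power of $\dd_0(v)$. The truncation in the definition of $\dd$ cannot be removed either. Indeed, adding a large constant to $u$ on a small ball produces any prescribed $L^1$ distance at an arbitrarily small cost.
\end{remark}

\end{document}
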